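\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{expl}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hb}{\mathcal H}
\newcommand{\ld}{\lambda}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathbf g}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\vv}{\mathbf v}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title[Minimal solutions and rotations of a circle]
{Minimal solutions of a linear Diophantine equation\\ and rotations of a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the equation $x_1a_1+\ldots+x_na_n=y_1b_1+\ldots+y_mb_m$, with
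positive integer coefficients and nonnegative integer unknowns. Sissokho proved
that its minimal solutions lie in the convex hull of zero and the two-term
solutions $x_i=b_j$, $y_j=a_i$, as conjectured by Henk--Weismantel and by
Ho\c{s}ten--Sturmfels. Kuhlmann and Xu recently deduced this theorem from an
earlier inequality of Sissokho, whose proof is an induction. We give a
self-contained proof with no induction. The two sides of the equation cut two
circles into arcs, and when one circle is rotated over the other, minimality
allows at most one pair of cuts to meet at a time. Counting the meetings proves
the theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Fix vectors $\av=(a_1,\ldots,a_n)$ and $\bv=(b_1,\ldots,b_m)$ of positive
integers. By a \emph{solution} we mean a pair
$(\x,\y)\in\Z_{\geq0}^n\times\Z_{\geq0}^m$ satisfying
\begin{equation}\label{eq:lde}
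x_1a_1+\ldots+x_na_n=y_1b_1+\ldots+y_mb_m .
\end{equation}
We write $\|\x\|_1=\sum_i x_i$ and $\|\y\|_1=\sum_j y_j$. A nonzero solution
that is not a sum of two nonzero solutions is \emph{minimal}, and the minimal
solutions form the \emph{Hilbert basis} $\Hb(\av,\bv)$. With
$\e_1,\ldots,\e_{n+m}$ the standard basis of $\R^{n+m}$, the \emph{generators}
are the solutions
\[
\g_{i,j}=b_j\e_i+a_i\e_{n+j}\qquad(1\leq i\leq n,\ 1\leq j\leq m).
\]
Henk and Weismantel~\cite{HW} posed the following conjecture, which they also
attribute to Ho\c{s}ten and Sturmfels.

\begin{conj}\label{conj:1}
The convex hull of $\zero$ and the generators contains $\Hb(\av,\bv)$.
\end{conj}

The cases $n=1$ and $m=1$ are covered by the bounds $\|\x\|_1\leq\max_j b_j$
and $\|\y\|_1\leq\max_i a_i$ for minimal solutions, due to Lambert~\cite{La}
and to Diaconis--Graham--Sturmfels~\cite{DGS}. Sissokho~\cite[Theorem~1.3]{S14}
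sharpened these bounds to
\begin{equation}\label{eq:prod}
\|\x\|_1\,\|\y\|_1\leq N,\qquad\text{where } N=\av\cdot\x=\bv\cdot\y .
\end{equation}
He later settled the conjecture in~\cite{S21}, by passing to binary solutions
and building the coefficients of the convex combination recursively.

The simplest earlier proof known to us is that of Kuhlmann and
Xu~\cite[Section~3]{KX}. They observed that the coefficients $x_iy_j/N$
represent $(\x,\y)$, which reduces the conjecture to~\eqref{eq:prod}, and they
quote~\eqref{eq:prod} from~\cite{S14}. All the work of their proof therefore
lies in the induction of~\cite{S14}. That induction picks the largest
coefficient in use on each side, treats a tie separately, and otherwise replaces
the two coefficients by their difference. It then needs a lemma that minimality
passes to the new equation, and a comparison of the old and new averages.

We keep the coefficients of Kuhlmann and Xu, and replace this whole induction by
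one double count over the rotations of a circle. The resulting proof quotes no
result, makes no extremal choice, has no cases, and never changes the equation.
It also gives the coefficients a meaning: they are the probabilities of pairwise
disjoint events, and this is why their sum is at most~$1$
(see Section~\ref{sec:ex}).

Applying the pigeonhole principle to differences of partial sums is an old idea.
It is, for instance, the usual solution of Problem~A4 of the 1993 Putnam
Competition, which is a form of Lambert's bound. Our count can be viewed as a
cyclic version of that idea, in which all the differences are used.
Inequality~\eqref{eq:prod} also circulates as a competition
problem~\cite[Problem~1]{Ho}, which to our recollection goes back to the 1977
All-Union Olympiad. We have not seen the rotation count in print, although so
short an argument may be known in that setting.

In Section~\ref{sec:main} we state the theorem and two corollaries. Their proofs
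are in Section~\ref{sec:proof}, and Section~\ref{sec:ex} carries out the
construction on an example.

\subsection{Main theorem}\label{sec:main}
The following is the main theorem of~\cite{S21}.

\begin{theorem}[Sissokho]\label{thm:gen}
For every $(\x,\y)\in\Hb(\av,\bv)$ there are rational numbers $\ld_{i,j}\geq0$,
for $1\leq i\leq n$ and $1\leq j\leq m$, such that
\begin{equation}\label{eq:sys}
\sum_{j=1}^m\ld_{i,j}b_j=x_i\ \text{ for all } i,\qquad
\sum_{i=1}^n\ld_{i,j}a_i=y_j\ \text{ for all } j,\qquad
\sum_{i=1}^n\sum_{j=1}^m\ld_{i,j}\leq1 .
\end{equation}
\end{theorem}

The equations in~\eqref{eq:sys} say that $(\x,\y)=\sum_{i,j}\ld_{i,j}\g_{i,j}$.
Giving the remaining weight to $\zero$ proves Conjecture~\ref{conj:1}. As
in~\cite{S21}, few generators are needed.

\begin{cor}\label{cor:few}
In Theorem~\ref{thm:gen}, the $\ld_{i,j}$ can be chosen so that at most $n+m-1$
of them are nonzero.
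\end{cor}

The rotations also show exactly when the inequality in~\eqref{eq:sys} cannot be
made strict.

\begin{cor}\label{cor:tight}
For $(\x,\y)\in\Hb(\av,\bv)$, the following are equivalent.
\begin{itemize}
\item[$(i)$] Every choice of $\ld_{i,j}\geq0$ satisfying~\eqref{eq:sys} has
$\sum_{i,j}\ld_{i,j}=1$.
\item[$(ii)$] Either $b_j=\|\x\|_1$ for all $j$ with $y_j>0$, or
$a_i=\|\y\|_1$ for all $i$ with $x_i>0$.
\end{itemize}
\end{cor}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $N=\av\cdot\x=\bv\cdot\y\geq1$. Starting at $0$, cut the circle $\R/N\Z$
into \emph{$\av$-arcs}, in any order: for each $i$, there are $x_i$ arcs with
label $i$ and length $a_i$. Likewise cut a second copy of the circle into
\emph{$\bv$-arcs}, $y_j$ of them with label $j$ and length $b_j$. Let
$P,Q\subseteq\Z/N\Z$ be the sets of initial points of the $\av$-arcs and of the
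$\bv$-arcs. Thus $|P|=\|\x\|_1$ and $|Q|=\|\y\|_1$.

Rotate the second circle by $r\in\Z/N\Z$ and lay it on the first. Then $P$ and
$Q+r$ have at most one common point. Indeed, two common points would divide the
circle into two pieces, each made up of whole $\av$-arcs and also of whole
rotated $\bv$-arcs. Counting the arcs of each label in each piece would give two
nonzero solutions with sum $(\x,\y)$, contrary to minimality. On the other hand,
each point of $Q$ meets each point of $P$ for exactly one $r$. Hence
\[
\|\x\|_1\,\|\y\|_1=\sum_{r\in\Z/N\Z}|P\cap(Q+r)|\leq N .
\]
The nonnegative rational numbers $\ld_{i,j}=x_iy_j/N$ therefore satisfy
\[
\sum_{j}\ld_{i,j}b_j=x_i\frac{\bv\cdot\y}{N}=x_i,\quad
\sum_{i}\ld_{i,j}a_i=y_j\frac{\av\cdot\x}{N}=y_j,\quad
\sum_{i,j}\ld_{i,j}=\frac{\|\x\|_1\|\y\|_1}{N}\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
This is the standard argument from linear programming. The real vectors
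$(\ld_{i,j})\geq0$ with $\sum_{i,j}\ld_{i,j}\g_{i,j}=(\x,\y)$ form a rational
polytope. By Theorem~\ref{thm:gen}, the polytope is nonempty and the minimum of
$\sum_{i,j}\ld_{i,j}$ over it is at most~$1$. Take a vertex attaining this
minimum. It is rational, and the generators with positive coefficient are
linearly independent. They all lie in the hyperplane~\eqref{eq:lde} of
$\R^{n+m}$, so there are at most $n+m-1$ of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Assume $(ii)$, say with $b_j=\|\x\|_1$ whenever $y_j>0$.
By~\eqref{eq:sys}, $\ld_{i,j}=0$ whenever $y_j=0$. Hence
$\|\x\|_1=\sum_{i,j}\ld_{i,j}b_j=\|\x\|_1\sum_{i,j}\ld_{i,j}$, which
gives~$(i)$.

Now assume $(i)$. Applying it to the coefficients $x_iy_j/N$ gives $|P||Q|=N$,
so every rotation produces exactly one common point. In other words, the sets
$u-Q$ with $u\in P$ partition $\Z/N\Z$, in whatever order the arcs are placed.
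Suppose that each circle has arcs of at least two different lengths. Place the
$\bv$-arcs in nondecreasing order of length. The shortest ones then fill a
single proper arc of the circle, so no nonzero rotation preserves $Q$. Place the
$\av$-arcs so that the first two have lengths $\alpha\neq\alpha'$. Exchanging
these two arcs replaces the point $\alpha$ of $P$ by $\alpha'$, and leaves the
other points of $P$ in place. We compare the two resulting partitions, a
familiar device in the factorization of abelian groups, and obtain
$\alpha-Q=\alpha'-Q$. Thus the nonzero rotation $\alpha-\alpha'$ preserves $Q$,
a contradiction. So on one of the circles, say the second, all arcs have the
same length. That length is $N/|Q|=|P|=\|\x\|_1$, which gives~$(ii)$.
\end{proof}

\section{Computing the $\ld_{i,j}$ from the rotations: an example}\label{sec:ex}

For $r\in\Z/N\Z$, put $\vv_r=\g_{i,j}$ if rotation by $r$ makes an $\av$-arc
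with label $i$ and a $\bv$-arc with label $j$ start at the same point. Put
$\vv_r=\zero$ if no cuts meet. The proof of Theorem~\ref{thm:gen} shows that
$\vv_r$ is well defined and equals $\g_{i,j}$ for exactly $x_iy_j$ values of
$r$. So $\ld_{i,j}$ is the probability that $\vv_r=\g_{i,j}$ for a uniformly
random $r$, and
\[
(\x,\y)=\frac1N\sum_{r\in\Z/N\Z}\vv_r .
\]

\begin{expl}
We take the example worked in~\cite{S21}, namely the minimal solution
$((2),(2,1,1))$ of $6x_1=2y_1+3y_2+5y_3$. Here $N=12$, and the two sides of
$6+6=2+2+3+5$ give $P=\{0,6\}$ and $Q=\{0,2,4,7\}$. The $\bv$-arcs have labels
$1,1,2,3$, in that order. The twelve rotations are as follows.
\[
\begin{array}{c|cccccccccccc}
r&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\vv_r&\g_{1,1}&\zero&\g_{1,2}&\zero&\g_{1,1}&\g_{1,3}
     &\g_{1,1}&\zero&\g_{1,2}&\zero&\g_{1,1}&\g_{1,3}
\end{array}
\]
Averaging the second row yields
\[
((2),(2,1,1))=\tfrac13\,((2),(6,0,0))+\tfrac16\,((3),(0,6,0))
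+\tfrac16\,((5),(0,0,6))+\tfrac13\,\zero ,
\]
which agrees with the combination found in~\cite{S21} by five levels of
recursion.
\end{expl}

\end{document}
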